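\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usetikzlibrary{circuits.ee.IEC}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\Circ}{\mathrm{Circ}}
\newcommand{\Beh}{\mathrm{Beh}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\open}{\,|\,\mathrm{open}}
\newcommand{\short}{\,|\,\mathrm{short}}

\title{Passive circuits have no finite presentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Circuits of resistors, inductors and capacitors, taken up to their behaviour at the terminals, are the morphisms of a prop. We show that every presentation of this prop has relations of unbounded arity. The same holds for resistors alone, over any positive division rig, which answers a question of Cockett, Kalra and Srinivasan. We then show that each further kind of element requires infinitely many new laws. In particular, for $n\ge 3$ the classical constant resistance identity with $2n$ reactive elements does not follow from all valid equations with fewer reactive elements, even together with the complete theories of RC, RL and LC circuits. In contrast, transformations of at most five elements relate any two equivalent series--parallel one-ports built from two kinds of element. Thus finitely many transformations suffice for series--parallel one-ports exactly when at most two kinds of element are used.
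\end{abstract}

\section{Introduction}

Here are two circuits, in which every element has value $1$.
\[
\begin{tikzpicture}[circuit ee IEC, set resistor graphic=var resistor IEC graphic]
  \node[contact] (a) at (0,0) {};
  \node[contact] (b) at (5,0) {};
  \draw (a) -- (.5,0);
  \draw (4.5,0) -- (b);
  \draw (.5,0) -- (.5,.6) to[resistor] (2.5,.6) to[inductor] (4.5,.6) -- (4.5,0);
  \draw (.5,0) -- (.5,-.6) to[resistor] (2.5,-.6) to[capacitor] (4.5,-.6) -- (4.5,0);
  \node[contact] (c) at (7,0) {};
  \node[contact] (d) at (9.5,0) {};
  \draw (c) to[resistor] (d);
\end{tikzpicture}
\]
At complex frequency $s$ the two arms on the left have admittances $1/(1+s)$ and $s/(1+s)$. These sum to $1$, so the circuits are equivalent, and either may replace the other inside a larger circuit.

Circuit theory has a long list of such replacements: the series and parallel rules, the $Y$--$\Delta$ transformation, the star--mesh transformations \cite{Ros24}, and the equivalences of Zobel \cite{Zob23,Zob28}. This paper asks whether the list can be finished. Is there a finite collection of transformations that relates any two equivalent circuits?

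The question has a precise categorical form. Circuits are the morphisms of a prop, and taking behaviours is a functor from this prop to linear relations \cite{BF18,BCR18}. We are asking for generators and relations for the image of this functor.

There are reasons for optimism. For resistor networks drawn in a disc with their terminals on the boundary, a finite list does suffice \cite{CGV96,CIM98}. Linear relations also have a complete calculus with finitely many axiom schemes \cite{BE15,BSZ17}, and one can reason about circuits by translating them into it \cite{BS21}, although the intermediate diagrams are then no longer circuits. The result closest to ours is due to Cockett, Kalra and Srinivasan \cite{CKS23}. They present the category of all resistor networks, with conductances in a positive division rig, using the $n$-legged star--mesh equation for every $n$. They leave open whether this category has a finite presentation \cite[\S5]{CKS23}.

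Our first result is that it does not. Call an equation between circuits \emph{sound} if its two sides have the same behaviour. Its \emph{arity} is its total number of inputs and outputs.

\begin{theorem}\label{thm.A}
The $n$-legged star--mesh equation does not follow from the sound equations of arity less than $n$. Hence, for any nonempty choice of kinds among resistors, inductors and capacitors, every presentation of the prop of behaviours has relations of unbounded arity. The same holds for resistor networks over any positive division rig.
\end{theorem}

The proof is short, and one might suspect that stars are the only difficulty. For a single kind of element that is true. The main work of this paper shows that it fails for two kinds, and fails anew for three.

To state this, we generalise the opening example. Inductors and capacitors are called \emph{reactive}. Let $Z$ be the impedance of a one-port made of reactive elements, and suppose $Z$ has degree $n$. Then $Z$ and $1/Z$ can each be realised with $n$ reactive elements. Put each of these in series with a unit resistor, and connect the results in parallel. Since
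\[
  \frac{1}{1+Z}+\frac{1}{1+1/Z}=1,
\]
the result is again equivalent to a unit resistor. This is the \emph{constant resistance equation} for $Z$. It has two terminals and $2n$ reactive elements.

\begin{theorem}\label{thm.B}
\begin{enumerate}
\item[(i)] For any two kinds of element and any $n\ge 2$, there is a sound equation between three-terminal circuits of these kinds that does not follow from the sound equations with fewer than $2n$ reactive elements, together with all sound equations whose sides each use only one kind.
\item[(ii)] If $Z$ has degree $n\ge 3$, then its constant resistance equation does not follow from the sound equations with fewer than $2n$ reactive elements, together with all sound equations whose sides each use at most two kinds.
\end{enumerate}
\end{theorem}

Reactive elements are counted over both sides of an equation, so the bound $2n$ in (ii) is sharp.

The idea of the proof is that a transformation cannot join two parts of a circuit that meet only at the terminals. All it can do is pass some admittance from one part to the other. The two arms of a constant resistance circuit take turns, as the frequency rises, at dissipating no energy. Any admittance passed between them must respect this alternation, and a small transformation cannot produce one that does.

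Constant resistance circuits are series--parallel, so even this most familiar class of circuits has no finite list of transformations. We show that this requires all three kinds of element.

\begin{theorem}\label{thm.C}
Let $K$ be a nonempty set of kinds. The sound equations between series--parallel one-ports with elements of these kinds follow from sound equations with a bounded number of elements if and only if $|K|\le 2$. In that case five elements on each side suffice.
\end{theorem}

\subsection*{Outline.}
Section~\ref{sec.background} recalls circuits and their behaviours, and describes derivations as sequences of local moves. We treat stars in \S\ref{sec.stars}. We study the effect of a move on a circuit made of two parts in \S\ref{sec.split}, and use this to prove Theorem~\ref{thm.B} in \S\ref{sec.kinds}. The completeness result for two kinds is in \S\ref{sec.sp}, and \S\ref{sec.examples} works through two examples. The appendix deals with rigs.

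\section{Background}\label{sec.background}

The material in this section is standard. We include proofs of the facts on which the later arguments depend.

\subsection*{Circuits and their responses}

An \define{element} is an inductor, a resistor or a capacitor; these are the three \define{kinds}. Their admittances are respectively $cs^{-1}$, $c$ and $cs$, where $c>0$.

\begin{definition}
A \define{circuit on} a finite set $T$ is a finite undirected graph whose node set contains $T$ and whose edges $e$ are labelled by elements, with admittances $y_e$. Loops and parallel edges are allowed. The nodes in $T$ are \define{terminals}, and the others are \define{internal}. An \define{internal path} is a path all of whose nodes, apart from its ends, are internal.
\end{definition}

Given a complex potential $\phi$ on the nodes, the current injected at a node $x$ is
\[
  (Q\phi)(x)=\sum_{e=xx'}y_e\,\big(\phi(x)-\phi(x')\big).
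\]
We call $\phi$ \define{harmonic} if this vanishes at every internal node. Writing $d\phi(e)$ for the drop in $\phi$ across $e$, we have
\begin{equation}\label{eq.power}
  \phi^*Q\phi=\sum_e y_e\,|d\phi(e)|^2 .
\end{equation}

Suppose $\re s>0$. Then each $y_e$ has positive real part, so by \eqref{eq.power} a harmonic potential that vanishes on $T$ has no drop across any edge. Hence every $v\in\mathbb C^T$ has a harmonic extension $\phi$. It is unique up to constants on the components without terminals, and by default we take it to be zero there.

The \define{response} of a circuit $N$ is the matrix $\Lambda_N$ defined by $\Lambda_Nv=(Q\phi)|_T$. It is the Schur complement of $Q$ onto $T$, once the components without terminals are discarded. Thus it is a symmetric matrix over $\mathbb R(s)$ with zero row sums. For distinct terminals $t,t'$ we call $-\Lambda_N(t,t')$ the \define{transfer admittance} between them. A \define{one-port} is a circuit on $\{t_0,t_1\}$. Its transfer admittance is simply called its admittance, and the reciprocal is its impedance.

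A real rational function is \define{positive real} if it is holomorphic with nonnegative real part on $\re s>0$. Its \define{degree} is the larger of the degrees of its numerator and denominator in lowest terms. The degree of a sum is at most the sum of the degrees.

\begin{lemma}\label{lem.response}
Let $N$ be a circuit on $T$.
\begin{enumerate}
\item[(i)] If $\re s>0$ and $\phi$ is harmonic with $\phi|_T=v$, then $v^*\Lambda_Nv=\sum_e y_e|d\phi(e)|^2$. In particular, $v^{\mathsf T}\Lambda_Nv$ is positive real for every real $v$.
\item[(ii)] If distinct terminals $t,t'$ are joined by an internal path, their transfer admittance is positive for all real $s>0$. Otherwise it is zero.
\item[(iii)] The degree of each entry of $\Lambda_N$ is at most the number of reactive elements of $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is \eqref{eq.power}.

For (ii), fix $s>0$, so that all $y_e$ are positive. Let $\phi$ be harmonic with value $1$ at $t$ and $0$ at the other terminals. By the maximum principle $\phi\ge0$, and $\phi$ is positive at an internal node exactly when an internal path joins that node to $t$. The transfer admittance is $\sum_{e=t'x}y_e\phi(x)$, and the claim follows.

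For (iii), suppose there are $k$ inductors and $l$ capacitors. Each edge contributes a matrix of rank at most one to $Q$, so each minor of $Q$ has degree at most one in each $y_e$. Each minor is therefore a Laurent polynomial in $s$ with exponents between $-k$ and $l$. An entry of $\Lambda_N$ is a ratio of two minors.
\end{proof}

\subsection*{The prop of circuits}

A prop is a strict symmetric monoidal category whose objects are the natural numbers, with addition as monoidal product. Each set $K$ of kinds gives a prop of circuits \cite{BCR18}.

\begin{center}
\begin{tabular}{|c|p{.62\textwidth}|}
\hline
\multicolumn{2}{|c|}{The prop $\Circ_K$}\\
\hline
\textbf{morphisms} $m\to n$ & isomorphism classes of cospans of finite sets $m\to V\leftarrow n$, with a graph on $V$ labelled by elements of kinds in $K$\\
\textbf{composition} & gluing by pushout\\
\textbf{monoidal product} & disjoint union\\
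\textbf{generators} & the elements $1\to1$, and the four junctions $2\to1$, $0\to1$, $1\to2$, $1\to0$ with one node and no edges\\
\hline
\end{tabular}
\end{center}

A morphism is a circuit whose terminals are the nodes in the image of $m+n$. Its \define{behaviour} is the linear relation over $\mathbb R(s)$ that it imposes on the potentials and currents at its $m+n$ legs. This relation says that legs at the same terminal have the same potential, and that the total currents at the terminals are given by the response. So two morphisms have the same behaviour precisely when they partition their legs into terminals in the same way and have the same response. Taking behaviours is a morphism of props \cite{BF18,BCR18}, and we write $\Beh_K$ for its image.

An \define{equation} of \define{arity} $m+n$ is a pair of morphisms $m\to n$. It is \define{sound} if they have the same behaviour. It \define{follows from} a set of equations if it lies in the prop congruence that they generate. In all our negative results, derivations may use elements of all three kinds.

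\subsection*{Moves}

It is convenient to describe derivations directly on graphs.

\begin{definition}
Let $N$ be a circuit on $T$. Let $P$ be a subgraph of $N$, regarded as a circuit on a set $B$ of its nodes. Suppose that the internal nodes of $P$ are internal in $N$, and meet no edge outside $P$. A \define{move} replaces $P$ by a circuit $P'$ on $B$ with $\Lambda_{P'}=\Lambda_P$. We call $B$ the \define{boundary} of the move.
\end{definition}

A move preserves $\Lambda_N$. Indeed, given a harmonic potential on $N$, we may keep its values away from the internal nodes of $P$ and extend harmonically over $P'$, and no injected current changes.

Two morphisms are congruent modulo a set of equations when they are joined by a finite chain of steps, each replacing $g\circ(f+1_k)\circ h$ by $g\circ(f'+1_k)\circ h$, where $f=f'$ or $f'=f$ is one of the equations. Composition attaches nothing to the internal nodes of $f$. It may identify some terminals of $f$, but it identifies the same terminals of $f'$, and the responses remain equal. So each step is a move in which $P$ and $P'$ have the same elements as $f$ and $f'$, and $|B|$ is at most the arity. Conversely, every move is such a step for the sound equation $P=P'$.

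\begin{remark}
A classical transformation, such as $Y$--$\Delta$, is a pair of graphs together with a condition on their element values. A finite list of transformations therefore gives a set of equations with a bounded number of elements. We make no assumption on the conditions other than soundness. As usual in a prop, the equations are between circuits: we do not consider rules that copy an unspecified subcircuit, or that introduce other components such as transformers.
\end{remark}

\section{Stars need many terminals}\label{sec.stars}

Fix a kind of element. The $n$-legged \define{star} has terminals $t_1,\dots,t_n$ and one internal node $c$, joined to $t_j$ by an element of this kind with admittance $y_j$. It has the same response as the \define{mesh}, which has no internal nodes and joins $t_j$ to $t_k$ with admittance $y_jy_k/(y_1+\dots+y_n)$. This is the \define{star--mesh equation}.

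We show that the centre of a star cannot be removed a few legs at a time. To do so, we treat it as an extra terminal.

\begin{proposition}\label{prop.star}
No sequence of moves with fewer than $n$ boundary nodes takes the $n$-legged star to a circuit without internal nodes.
\end{proposition}
\begin{proof}
Let $T=\{t_1,\dots,t_n\}$. We show by induction that each circuit $N$ in the sequence contains the node $c$, and that as a circuit on $T\cup\{c\}$ it has the same response as the star.

Suppose this holds for $N$, and apply Lemma~\ref{lem.response}(ii) with terminal set $T\cup\{c\}$. For each $j$ there is a path from $c$ to $t_j$ that otherwise avoids $T\cup\{c\}$. There is no such path between two distinct $t_j$. Hence these $n$ paths are pairwise disjoint apart from $c$.

Now consider a move that replaces $P$, with boundary $B$. If $c$ were internal to $P$, then on each path the first node not internal to $P$ would lie in $B$. This would give $|B|\ge n$. So $c$ is not internal to $P$. The move is then also a move of circuits on $T\cup\{c\}$, and it preserves the response there.
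\end{proof}

The conclusion does not depend on our choice of generators.

\begin{corollary}\label{cor.presentation}
If $K$ is nonempty, every presentation of the prop $\Beh_K$ has relations of unbounded arity.
\end{corollary}
\begin{proof}
Suppose $\Beh_K$ has a presentation with generators $\Sigma$ and relations of arity at most $k$. Choose a circuit realising each generator. This gives a morphism $h$ from the free prop on $\Sigma$ to $\Circ_K$ that respects behaviours. For each generator $g$ of $\Circ_K$, choose a term $w_g$ in $\Sigma$ with the behaviour of $g$.

Let $E$ consist of the equations $g=h(w_g)$, together with $h(w)=h(w')$ for each relation $w=w'$ of the presentation. These are sound and have arity at most $\max(k,3)$. By the first family, every circuit is congruent modulo $E$ to one of the form $h(w)$. By the second, two circuits of this form with the same behaviour are congruent. So every sound equation of $\Circ_K$ follows from $E$, contradicting Proposition~\ref{prop.star}.
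\end{proof}

Together with the appendix, this proves Theorem~\ref{thm.A}. A similar argument shows that finitely many transformations do not suffice even for equations between one-ports of a single kind.

\begin{proposition}
Let $k\ge2$. Label the complete bipartite graph $K_{k,k}$ with elements of one kind, and choose two of its nodes as terminals. This one-port is equivalent to a single element, but cannot be reduced to one by moves with fewer than $k$ elements on each side.
\end{proposition}
\begin{proof}
The admittance is a positive constant times the relevant power of $s$, which gives the first claim.

Let $V$ be the node set of $K_{k,k}$. As before, we show that $V$ and the response on $V$ persist. Suppose they do so up to the circuit $N$. By Lemma~\ref{lem.response}(ii), the nodes of $V$ adjacent to any one component of $N-V$ are pairwise adjacent in $K_{k,k}$, so there are at most two of them. Each $v\in V$ is joined to each of its $k$ original neighbours by a path that otherwise avoids $V$, and it follows that these paths begin with distinct edges. So $v$ meets at least $k$ edges, and is not internal to the next move.
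\end{proof}

\section{Splittings}\label{sec.split}

For the remaining negative results we follow a division of the circuit into two parts, rather than individual nodes.

\begin{definition}
A \define{splitting} of a circuit $N$ on $T$ is a pair of subcircuits $N_1,N_2$ on $T$ such that each edge and each internal node of $N$ lies in exactly one of them.
\end{definition}

In this situation $\Lambda_N=\Lambda_{N_1}+\Lambda_{N_2}$. A move may involve both parts at once. The next lemma says that it still keeps them apart, and describes what passes between them. We extend matrices by zero where needed.

\begin{lemma}\label{lem.split}
Let $N_1,N_2$ be a splitting of $N$, and let a move replace $P$ by $P'$ to give $N'$. Enlarge its boundary $B$ to contain $T$, by adding isolated terminals to $P$ and $P'$. Let $B_i$ be the set of nodes of $B\setminus T$ in $N_i$, and let $P_i=P\cap N_i$, a circuit on $T\cup B_i$.

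Then the edges and internal nodes of $P'$ can be divided into circuits $P'_i$ on $T\cup B_i$ such that
\[
  \Delta:=\Lambda_{P'_1}-\Lambda_{P_1}=\Lambda_{P_2}-\Lambda_{P'_2}
\]
is supported on $T\times T$. Moreover, $N'$ has a splitting $N'_1,N'_2$ with
\[
  \Lambda_{N'_1}=\Lambda_{N_1}+\Delta,\qquad \Lambda_{N'_2}=\Lambda_{N_2}-\Delta .
\]
If $P$ and $P'$ together have fewer than $2n$ reactive elements, each entry of $\Delta$ has degree at most $n-1$.
\end{lemma}
\begin{proof}
No internal path of $P$ joins $B_1$ to $B_2$. Since $\Lambda_{P'}=\Lambda_P$, Lemma~\ref{lem.response}(ii) shows that the same is true of $P'$.

Divide $P'$ into pieces, a piece being either an edge with both ends in $B$, or a component of $P'-B$ with its incident edges. No piece touches both $B_1$ and $B_2$. Put the pieces that touch $B_2$ in $P'_2$, and the others in $P'_1$. Then
\[
  \Lambda_{P_1}+\Lambda_{P_2}=\Lambda_P=\Lambda_{P'}=\Lambda_{P'_1}+\Lambda_{P'_2},
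\]
so the two expressions for $\Delta$ agree. The first is supported on $(T\cup B_1)^2$ and the second on $(T\cup B_2)^2$. Hence $\Delta$ is supported on $T\times T$.

Let $N'_i$ be $N_i$ with $P_i$ replaced by $P'_i$. This is a splitting of $N'$. Take a harmonic potential on $N_1$ with terminal values $v$. Keep its values away from the internal nodes of $P_1$, and extend harmonically over $P'_1$. The injected currents change by $\Delta v$ on $T$, and are unchanged on $B_1$. So the new potential is harmonic on $N'_1$, and $\Lambda_{N'_1}=\Lambda_{N_1}+\Delta$. The argument for $N'_2$ is the same.

Finally, if $P$ and $P'$ have at most $2n-1$ reactive elements in total, then for some $i$ the circuits $P_i$ and $P'_i$ have at most $n-1$ in total. Apply Lemma~\ref{lem.response}(iii) to the corresponding expression for $\Delta$.
\end{proof}

\section{Each further kind needs new equations}\label{sec.kinds}

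In this section we prove Theorem~\ref{thm.B}.

\subsection*{Proof strategy:}
We choose a sound equation, one side of which has a splitting that the other side cannot imitate. We choose the two parts so that the positivity statements of Lemma~\ref{lem.response} leave very little room for $\Delta$. For the permitted moves the relevant entry of $\Delta$ must then vanish, so the splitting survives every derivation.

For two kinds we use the positivity of transfer admittances on the positive real axis, a constraint familiar from the work of Fialkow and Gerst \cite{FG52}. For three kinds we use frequencies at which no energy is dissipated. The observation that resistors carry no current at such frequencies is also basic to the work of Hughes and Smith on minimal realisations \cite{HS14}.

\subsection*{Two kinds}

Fix two kinds, with admittances proportional to $s^a$ and $s^b$, where $a<b$. Let $H_n$ be the circuit on $\{t_0,t_1,t_2\}$ consisting of a path $t_1,u_1,\dots,u_n,t_2$ of elements of admittance $s^a$, together with an element of admittance $s^b$ from each $u_j$ to $t_0$.

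Write $H_n\cup H_n$ for two copies of $H_n$ sharing their terminals, and $2H_n$ for a single copy with every admittance doubled. Both have response $2\Lambda_{H_n}$.

\begin{proposition}\label{prop.two}
Let $n\ge2$. No sequence of moves takes $H_n\cup H_n$ to $2H_n$ if each move either has fewer than $2n$ reactive elements, or uses only one kind on each side.
\end{proposition}
\begin{proof}
Let $D_n(x)$ be the determinant of the $n\times n$ tridiagonal matrix with diagonal entries $2+x$ and adjacent entries $-1$. It is monic of degree $n$. By Cramer's rule, the transfer admittance of $H_n$ between $t_1$ and $t_2$ is
\[
  y=\frac{s^a}{D_n(s^{b-a})}.
\]
Since $a\le0$ and $b-a\ge1$, we have $y=O(s^{-n})$ as $s\to\infty$.

We claim that every circuit in the sequence has a splitting in which both parts have transfer admittance $y$ between $t_1$ and $t_2$. This is true of $H_n\cup H_n$. After one more move, Lemma~\ref{lem.split} gives a splitting with transfer admittances $y+\delta$ and $y-\delta$, where $\delta=-\Delta(t_1,t_2)$. Both are nonnegative for $s>0$. So $|\delta|\le y$ there, and $\delta=O(s^{-n})$.

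If the move has fewer than $2n$ reactive elements, then $\delta$ has degree at most $n-1$. If each side uses one kind, then $\delta$ is a linear combination of $s^{-1}$, $1$ and $s$. In either case a zero of order $n$ at infinity forces $\delta=0$. This proves the claim.

In $2H_n$ the internal nodes form a path, and every edge meets one of them. So in any splitting one part has no edges, and its transfer admittance is zero.
\end{proof}

\subsection*{Three kinds}

We use Foster's reactance theorem \cite{Fos24} in the following form. Let $Z$ be the impedance of a connected one-port of inductors and capacitors, and let $n$ be its degree. Then $Z$ and $1/Z$ are each the impedance of a series--parallel one-port of $n$ reactive elements. Furthermore, there are frequencies
\[
  0=\omega_0<\omega_1<\dots<\omega_n=\infty
\]
such that the points $i\omega_j$ are alternately zeros and poles of $Z$, in one order or the other. Every $n\ge1$ occurs.

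The constant resistance circuit of the introduction splits into its two arms, with admittances
\[
  Y_1=\frac1{1+Z},\qquad Y_2=\frac{1}{1+1/Z}.
\]
Both have modulus at most $1$ on the right half plane. Note that $Y_1$ vanishes at the poles of $Z$, and $Y_2$ at its zeros.

\begin{proposition}\label{prop.three}
Let $n\ge3$, and let $N$ be a one-port with a splitting whose parts have admittances $Y_1$ and $Y_2$. Let a move replace $P$ by $P'$, and suppose that either
\begin{enumerate}
\item[(a)] $P$ and $P'$ together have fewer than $2n$ reactive elements, or
\item[(b)] $P$ uses at most two kinds.
\end{enumerate}
Then the resulting one-port also has a splitting with admittances $Y_1$ and $Y_2$.
\end{proposition}
\begin{proof}
We use the notation of Lemma~\ref{lem.split}. As $\Delta$ is symmetric with zero row sums, it has the form $\delta\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$. The new parts have admittances $Y_1+\delta$ and $Y_2-\delta$, and we must show that $\delta=0$.

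Both new admittances are positive real. So $\delta$ is holomorphic on $\re s>0$, where it satisfies
\[
  -\re Y_1\le\re\delta\le\re Y_2 .
\]
In particular $\re\delta$ is bounded there. A rational function with a pole on the imaginary axis or at infinity has unbounded real part on the half plane, so $\delta$ has no such pole. Hence $\rho(\omega)=\re\delta(i\omega)$ is an even function, continuous on $[0,\infty]$, and
\begin{equation}\label{eq.alt}
  \rho(\omega_j)\ge0 \text{ at the poles of } Z,\qquad
  \rho(\omega_j)\le0 \text{ at the zeros of } Z .
\end{equation}
It is enough to prove that $\rho=0$. For then $\re\delta=0$ on the half plane by the maximum principle, so $\delta$ is an imaginary constant, and as it has real coefficients it is zero.

\paragraph{Few reactive elements.}
Assume (a). Write $\delta=p/q$ in lowest terms, with $d=\deg q$. There is no pole at infinity, so $\deg p\le d$, and $d\le n-1$ by Lemma~\ref{lem.split}. We have
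\[
  \rho(\omega)=\frac{\re\big(p(i\omega)q(-i\omega)\big)}{|q(i\omega)|^2}
  =\frac{f(\omega^2)}{|q(i\omega)|^2}
\]
for a real polynomial $f$ of degree at most $d$. Put $x=\omega^2/(1+\omega^2)$ and $g(x)=(1-x)^df\big(x/(1-x)\big)$. Then $g$ is a polynomial of degree at most $d$, and
\[
  \rho(\omega)=g(x)\,\frac{(1+\omega^2)^d}{|q(i\omega)|^2}.
\]
The last factor is finite and positive on $[0,\infty]$. So by \eqref{eq.alt}, the values of $g$ weakly alternate in sign at $n+1$ points $0=x_0<\dots<x_n=1$.

Since $\deg g<n$, its $n$th divided difference vanishes:
\[
  \sum_{j=0}^n\frac{g(x_j)}{\prod_{k\ne j}(x_j-x_k)}=0 .
\]
The denominators also alternate in sign, so the terms are all nonnegative or all nonpositive. Thus each $g(x_j)$ is zero. It follows that $g=0$, and so $\rho=0$.

\paragraph{At most two kinds.}
Assume (b). We claim that for $k=1,2$ there is a real vector $v_k$ on $T\cup B_k$, with $v_k(t_0)=0$ and $v_k(t_1)=1$, such that $v_k^{\mathsf T}\Lambda_{P_k}v_k$ is an odd function of $s$.

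Grant this for the moment. By Lemma~\ref{lem.response}(i), the functions
\[
  v_1^{\mathsf T}\Lambda_{P'_1}v_1=v_1^{\mathsf T}\Lambda_{P_1}v_1+\delta,
  \qquad
  v_2^{\mathsf T}\Lambda_{P'_2}v_2=v_2^{\mathsf T}\Lambda_{P_2}v_2-\delta
\]
are positive real. An odd real rational function is imaginary on the imaginary axis. So away from finitely many poles the first gives $\rho\ge0$ and the second gives $\rho\le0$. Hence $\rho=0$.

It remains to prove the claim. If $P$ has no resistors, then all its admittances are odd, so $\Lambda_{P_k}$ is odd and any $v_k$ with the given terminal values will do. Otherwise, the reactive elements of $P$ all have admittances $c_es^b$ for a single $b\in\{1,-1\}$.

Since $n\ge3$, the frequencies $\omega_1$ and $\omega_2$ are finite and nonzero. One of them, say $\omega$, satisfies $Y_k(i\omega)=0$. Let $\phi_s$ be the harmonic potential on the whole part $N_k$ with value $0$ at $t_0$ and $1$ at $t_1$. Its entries are rational functions of $s$. Take $s=\sigma+i\omega$ and let $\sigma$ decrease to $0$. By Lemma~\ref{lem.response}(i),
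\[
  \sum_e\re y_e(s)\,|d\phi_s(e)|^2=\re Y_k(s)=O(\sigma).
\]
For a resistor, $\re y_e(s)$ is a positive constant. For a reactive element it is $c_e\sigma$ or $c_e\sigma/(\sigma^2+\omega^2)$. So all the drops $d\phi_s(e)$ stay bounded, and those across resistors tend to zero. Hence $\phi_s$ stays bounded and, being rational, has a limit $\psi$. This limit is harmonic at $s=i\omega$, and has no drop across any resistor.

Let $x$ be an internal node of $P_k$. All the edges at $x$ lie in $P_k$, so after dividing by $(i\omega)^b$ the condition that $\psi$ is harmonic at $x$ reads
\[
  \sum_{\text{reactive }e=xx'}c_e\big(\psi(x)-\psi(x')\big)=0 .
\]
These equations have real coefficients and do not involve $s$. Therefore the restriction of $\re\psi$ to $P_k$ is harmonic for every $s$. Let $v_k$ be its restriction to $T\cup B_k$. By Lemma~\ref{lem.response}(i), $v_k^{\mathsf T}\Lambda_{P_k}v_k$ is a constant multiple of $s^b$, which is odd.
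\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.B}]
Part (i) is Proposition~\ref{prop.two}. For (ii), Proposition~\ref{prop.three} shows that every circuit derived from the constant resistance circuit by the permitted equations has a splitting with admittances $Y_1$ and $Y_2$. These are not constant. The parts of any splitting of a unit resistor have admittances $1$ and $0$.
\end{proof}

\section{Series--parallel one-ports}\label{sec.sp}

A one-port is \define{series--parallel} if it is a single element, or the series or parallel connection of two series--parallel one-ports. Theorem~\ref{thm.B}(ii) gives the negative half of Theorem~\ref{thm.C}. We now prove the positive half.

For one kind, the series and parallel rules suffice. For two kinds $s^a$ and $s^b$ with $a<b$, replace each admittance $cs^a$ by $c$ and each $cs^b$ by $cs$. If the new circuit has response $\Lambda(s)$, the old one has response $s^a\Lambda(s^{b-a})$. This relabelling preserves and reflects soundness, so we may work with resistors and capacitors.

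Call a move \define{small} if it has at most five elements on each side. The main task is to pass between the classical normal forms of Foster and Cauer by small moves.

\subsection*{Cascades}

We regard $t_0$ as ground, and build circuits from two sorts of section. The section $\sS(x)$ is an impedance $x$ from its input to its output. The section $\sP(x)$ identifies its input and output, and joins them to ground by an admittance $sx$. They act on the pair (voltage, current), from output to input, by the matrices
\[
  \sS(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
  \sP(x)=\begin{pmatrix}1&0\\sx&1\end{pmatrix}.
\]
For a constant $x>0$ these are a resistor and a capacitor. For $r,\mu>0$, the section $\sS\big(\frac r{s+\mu}\big)$ is realised by a resistor and a capacitor in parallel, which we call a \define{tank}. The section $\sP\big(\frac r{s+\mu}\big)$ is realised by a resistor and a capacitor in series, which we call a \define{branch}. In both cases we call $\mu$ the \define{rate}.

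A word in these sections denotes their cascade, whose behaviour is determined by the matrix product. It becomes a one-port if we leave its output open or short it to ground; we write $w\open$ and $w\short$.

Conjugation by $J=\left(\begin{smallmatrix}0&1\\s&0\end{smallmatrix}\right)$ exchanges $\sS(x)$ and $\sP(x)$. The matrix $J$ also exchanges the two coordinate axes, which describe the two terminations. So each identity below has a \define{dual}, obtained by exchanging $\sS$ with $\sP$, and open with short.

\begin{lemma}\label{lem.rules}
Let $q,a,p>0$ and $\mu=\frac1a\big(\frac1q+\frac1p\big)$. For each $r'>0$ there are $r,\alpha,c,\beta>0$ such that
\begin{equation}\label{eq.pass}
  \sS(q)\sP(a)\sS(p)\,\sP\Big(\frac{r'}{s+\mu}\Big)
  =\sP\Big(\frac{r}{s+\mu}\Big)\,\sS(\alpha)\sP(c)\sS(\beta).
\end{equation}
There is also $r>0$ such that
\begin{equation}\label{eq.start}
  \sS(q)\sP(a)\sS(p)\short=\sP\Big(\frac{r}{s+\mu}\Big)\,\sS(q+p)\short .
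\end{equation}
These equations and their duals give small moves.
\end{lemma}
\begin{proof}
Multiplying out gives the matrix identity
\begin{equation}\label{eq.yd}
  \sS(q)\sP(a)\sS(p)
  =\sP\Big(\frac{1/q}{s+\mu}\Big)\,
   \sS\Big(\frac{(q+p)(s+\mu)}{\mu}\Big)\,
   \sP\Big(\frac{1/p}{s+\mu}\Big).
\end{equation}
This is an instance of $Y$--$\Delta$, and we use it only to calculate. Note that for fixed $\mu$ the middle factor depends only on $q+p$.

Define $\beta,\alpha,c,r$ in turn by
\[
  \frac1\beta=\frac1p+r',\qquad \alpha=q+p-\beta,\qquad
  c=\frac1\mu\Big(\frac1\alpha+\frac1\beta\Big),\qquad r=\frac1q-\frac1\alpha .
\]
Then $0<\beta<p$, so $\alpha>q$, and all four numbers are positive. Applying \eqref{eq.yd} to both sides of \eqref{eq.pass} shows that they agree.

By \eqref{eq.yd}, the left side of \eqref{eq.start} has admittance
\[
  \frac{s}{q(s+\mu)}+\frac{\mu}{(q+p)(s+\mu)}
  =\Big(\frac1q-\frac1{q+p}\Big)\frac{s}{s+\mu}+\frac1{q+p}.
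\]
So we may take $r=1/q-1/(q+p)$.
\end{proof}

Call $\sS(q)\sP(a)\sS(p)$ a \define{tee} of rate $\mu$. Equation \eqref{eq.pass} says that a branch can be moved past a tee of the same rate. We also use the small moves that merge or split resistors in series, $\sS(x)\sS(y)=\sS(x+y)$, and that delete a resistor at an open end.

\subsection*{Ladders}

A \define{ladder} of length $m\ge1$ is an alternating word in $\sS$ and $\sP$ with positive constant arguments $a_1,\dots,a_m$. It is shorted if its last section is an $\sS$, and left open if it is a $\sP$.

We now divide the resistors of a ladder so that it becomes a chain of tees of a common rate. Dividing an element to place a zero at a chosen frequency is the classical technique of zero shifting \cite{Gui57}.

\begin{lemma}\label{lem.ladder}
A ladder of length $m\ge2$ that begins with an $\sS$ can be transformed by small moves into a branch in parallel with a ladder of length $m-2$ that begins with an $\sS$. When $m=2$, only the branch remains.
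\end{lemma}
\begin{proof}
For $\mu>0$ define
\[
  p_m=a_m,\qquad p_j=a_j-\frac1{\mu\,p_{j+1}}\quad(j=m-1,\dots,1).
\]
As $\mu\to\infty$ we have $p_j\to a_j$. Let $(\mu_0,\infty)$ be the largest interval on which all the $p_j$ are defined and positive. Positivity of $p_{m-1}$ shows that $\mu_0>0$. On this interval $p_j>0$ gives $p_{j+1}>1/(\mu a_j)$. So $p_2,\dots,p_m$ have positive limits at $\mu_0$, and all the $p_j$ are defined and continuous there. By maximality, $p_1=0$ at $\mu_0$. Fix $\mu=\mu_0$.

For odd $j<m$ put $q_j=1/(\mu p_{j+1})$, so that $a_j=p_j+q_j$. In particular $a_1=q_1$. For the other odd $j<m$, split the resistor $\sS(a_j)$ into $\sS(p_j)\sS(q_j)$. For odd $j\le m-2$, the word
\[
  T_j=\sS(q_j)\sP(a_{j+1})\sS(p_{j+2})
\]
is a tee of rate $\mu$, because
\[
  a_{j+1}=p_{j+1}+\frac1{\mu p_{j+2}}=\frac1\mu\Big(\frac1{q_j}+\frac1{p_{j+2}}\Big).
\]

If $m$ is odd, the circuit is now $T_1T_3\cdots T_{m-2}\short$. We apply \eqref{eq.start} to the last tee, which gives a branch of rate $\mu$ followed by a resistor. If $m$ is even, the circuit is
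\[
  T_1T_3\cdots T_{m-3}\,\sS(q_{m-1})\sP(a_m)\open ,
\]
and its last two elements already form a branch, of rate $1/(q_{m-1}a_m)=\mu$.

In either case, use \eqref{eq.pass} to move the branch past each remaining tee until it lies across the terminals. Then merge adjacent resistors, and if $m\ge4$ is even delete the resistor at the open end. What follows the branch is a ladder of length $m-2$.
\end{proof}

\subsection*{Normal forms}

A \define{parallel form} is a parallel connection of branches, resistors and capacitors. A \define{series form} is a series connection of tanks, resistors and capacitors. A series form has impedance
\begin{equation}\label{eq.partial}
  f(s)=c+\frac{c'}s+\sum_j\frac{r_j}{s+\mu_j},\qquad c,c'\ge0,\quad r_j,\mu_j>0,
\end{equation}
and a parallel form has admittance $sf(s)$ for such a function $f$. We use Cauer's theorem \cite{Cau26}: every nonzero function $f$ of the form \eqref{eq.partial} is the impedance of a ladder. Dually, $sf$ is the admittance of a ladder.

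\begin{proof}[Proof of Theorem~\ref{thm.C}]
It remains to show that equivalent series--parallel one-ports of resistors and capacitors are related by small moves.

First, equivalent series forms are so related. Small moves exchange adjacent pieces of a series form, and merge two resistors, two capacitors, or two tanks of the same rate. After all possible merges, the pieces are determined by the partial fraction expansion \eqref{eq.partial}. The same argument applies to parallel forms, where a small move also reverses the two elements of a branch.

Next, small moves take any ladder to a parallel form. If the ladder begins with a $\sP$, that capacitor already lies across the terminals. We apply Lemma~\ref{lem.ladder} repeatedly to the rest, until nothing or a single resistor remains. Dually, small moves take any ladder to a series form.

By Cauer's theorem each series or parallel form is equivalent to a ladder. As moves are reversible, small moves therefore take any series form to a parallel form, and any parallel form to a series form.

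Now we argue by induction that every series--parallel one-port can be taken to both forms. A single element is both. Given a series connection, take each of its two factors to a series form; the whole is then a series form, and can be taken to a parallel form. Parallel connections are treated dually. Finally, two equivalent one-ports are taken to equivalent parallel forms, and these are related by small moves.
\end{proof}

\section{Examples}\label{sec.examples}

We close with one example from each side of Theorem~\ref{thm.C}.

\subsection{A ladder}

The ladder $\sS(1)\sP(2)\sS(2)\sP(1)\open$ has admittance
\[
  \frac{s(4s+3)}{(s+1)(4s+1)} .
\]
In the proof of Lemma~\ref{lem.ladder} we find $\mu=1$ and $p_2=p_3=p_4=1$. So we halve the second resistor, and obtain the tee $\sS(1)\sP(2)\sS(1)$ followed by a branch with $r'=1$. Equation \eqref{eq.pass} turns this into
\[
  \sP\Big(\frac{1/3}{s+1}\Big)\,\sS(\tfrac32)\sP(\tfrac83)\sS(\tfrac12)\open .
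\]
Deleting the last resistor leaves two branches in parallel. Three small moves have thus produced the partial fraction expansion
\[
  \frac{s(4s+3)}{(s+1)(4s+1)}=\frac13\cdot\frac{s}{s+1}+\frac23\cdot\frac{s}{s+\frac14}.
\]

\subsection{A constant resistance circuit}

Let $Z=s+s/(s^2+1)$, the impedance of a unit inductor in series with the parallel connection of a unit inductor and a unit capacitor. Then $1/Z$ is the impedance of a unit capacitor in parallel with the series connection of the same two elements. The constant resistance circuit has eight elements, six of them reactive.

The arm containing $Z$ dissipates no energy at $\omega=1$ and $\omega=\infty$. The other arm dissipates none at $\omega=0$ and $\omega=\sqrt2$. A move with at most five reactive elements passes an admittance of degree at most two between the arms. The sign of its real part is that of a polynomial of degree at most two in $\omega^2/(1+\omega^2)$, and no such polynomial other than zero weakly alternates at four points. So this circuit behaves as a unit resistor, but cannot be reduced to one by such moves, however many resistors and terminals they involve. By Proposition~\ref{prop.three}, admitting all RC, RL and LC equivalences does not help.

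\appendix
\section{Appendix}

\paragraph{Conductances in a positive division rig.}

A \define{positive division rig} is a commutative rig $R$, with $0\ne1$, in which nonzero elements are invertible and $x+y=0$ implies $x=y=0$. Examples include the nonnegative reals, the Booleans and the tropical rig. The category $\mathsf{Resist}_R$ of \cite{CKS23} is the prop of circuits labelled by nonzero elements of $R$, modulo deletion of loops, the parallel rule, and all the star--mesh equations.

The main theorem of \cite{CKS23} states that these rules give a confluent and terminating rewriting system. So each circuit has a unique normal form without internal nodes, loops or parallel edges, and two circuits are equal in $\mathsf{Resist}_R$ exactly when their normal forms agree.

\begin{proposition}
For every positive division rig $R$, the $n$-legged star--mesh equation does not follow from the equations of arity less than $n$ that hold in $\mathsf{Resist}_R$. Every presentation of the prop $\mathsf{Resist}_R$ has relations of unbounded arity.
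\end{proposition}
\begin{proof}
Read `response' as `normal form'. Proposition~\ref{prop.star} uses two facts about responses. The first is that moves preserve them, which holds because equality in $\mathsf{Resist}_R$ is a congruence. The second is that the response records exactly which pairs of distinct terminals are joined by an internal path.

For the second, note that sums, products and inverses of nonzero elements of $R$ are nonzero. So the parallel rule leaves an edge in place, and a star--mesh step joins every two neighbours of the deleted node. No rule therefore changes which pairs of distinct terminals are joined by an internal path. In a normal form such a path is a single edge.

The proofs of Proposition~\ref{prop.star} and Corollary~\ref{cor.presentation} now apply unchanged.
\end{proof}

\end{document}
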